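# Code states for optimal Ramsey interrogation of spontaneously decaying ions in frequency standards

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ramsey interrogation of $N$ two-level ions is considered when the excited state survives the dark time with probability $\eta$. No ancillas and no operations during the dark time are allowed. For every $\eta>1/2$, explicit states and a measurement are constructed whose Fisher information per ion tends to the upper bound $4\eta/(1-\eta)$. This is four times the value usually quoted as the ancilla-free limit, and it exceeds that of any state built from Greenberger–Horne–Zeilinger (GHZ) blocks. For every $\eta<1/2$, the bound is proved to be unattainable without ancillas. Consequently, a large ion clock can match the best Ramsey clock with noiseless ancillas if and only if its dead time is at most $0.436\ldots$ of the excited-state lifetime. For the lifetime of the $^{171}\mathrm{Yb}^+$ quadrupole clock level, this is 23 ms.

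**1. Introduction.** Optical frequency standards are used in geodesy, in tests of relativity and in searches for variations of fundamental constants [1]. Trapped ions offer excellent control of systematic shifts, but their small number makes quantum projection noise [2] large and averaging slow. It is therefore important to know how much frequency information a given number of ions can supply.

For $N$ independent ions the instability falls as $N^{-1/2}$. GHZ states give $N^{-1}$ in the absence of noise [3], but lose their advantage under dephasing [4]. When spontaneous decay dominates, GHZ-type states with heralded readout retain a gain of up to 2.25 dB [5]. Motivated by this, Korolkov et al. [6] prepared GHZ states of up to eight $^{171}\mathrm{Yb}^+$ ions on the 435.5 nm clock transition.

Spontaneous decay does not permit $N^{-1}$ scaling at large $N$. The quantum Fisher information $F$ about the Ramsey phase obeys [7, 8]

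$$F\le \frac{4N\eta}{1-\eta}.\tag{1}$$

This bound also holds when noiseless ancillas are available, and it is then attained asymptotically [9]. Without ancillas, optimization over permutation-symmetric states gives only $N\eta/(1-\eta)$ at large $N$ [10]. That value has been used as the limit for all ancilla-free Ramsey protocols [5, 8, 11]. The recently proposed spin grid states [12] are symmetric and improve the approach to it.

The factor of four can be recovered in the limit of very short uninterrupted evolution. Zhou, Manes and Jiang [11] do so with fast ancilla-free error correction. In the work closest to the present one, Arieli, Retzker and Gefen [13] encode qubits in pairs $|00\rangle,|11\rangle$, so that a decay becomes a detectable erasure, and then spin-squeeze the pairs. A real clock, however, spends time on cooling and detection, so its dark time cannot be taken to zero. At a fixed dark time the pair code falls short of (1), as shown in Section 6.

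In this work we determine when (1) can be reached at a fixed dark time with the clock ions alone. It can be reached if the dark time is shorter than the half-life of the excited state, and it cannot if the dark time is longer.

**2. Physical model.** Each ion has a ground state $|0\rangle$ and an excited state $|1\rangle$ with decay rate $\Gamma$. During the dark time $T$ the register undergoes the rotation $e^{-i\phi n}$, where $n$ counts the excited ions, $\phi=\omega T$, and $\omega$ is the detuning. Each ion also passes through the channel with Kraus operators

$$K_0=|0\rangle\langle0|+\sqrt\eta\,|1\rangle\langle1|,\qquad K_1=\sqrt{1-\eta}\,|0\rangle\langle1|,\qquad \eta=e^{-\Gamma T}.$$

We write $\Lambda_\eta$ for this channel acting independently on any number of ions. It commutes with the phase rotation, and $\Lambda_c\Lambda_t=\Lambda_{ct}$. Preparation and measurement are arbitrary and ideal. As in [5, 12, 13], the phase is estimated locally, near a known working point.

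In the experiment [6], $|1\rangle$ is a sublevel of $^2D_{3/2}$ and $1/\Gamma=53$ ms. This level also decays to ground sublevels other than $|0\rangle$. Returning their population to $|0\rangle$ before readout gives the model above, so the protocols below apply to this ion as well.

Let $F_N(\eta)$ be the largest quantum Fisher information about $\phi$ over all input states of $N$ ions.

**Theorem.** *(i) For $1/2<\eta<1$,*

$$\lim_{N\to\infty}\frac{F_N(\eta)}{N}=\frac{4\eta}{1-\eta}.$$

*(ii) There is a continuous function $\delta(\eta)>0$ on $0<\eta<1/2$ such that, for all $N$,*

$$\frac{F_N(\eta)}{N}\le\frac{4\eta}{1-\eta}-\delta(\eta).$$

Part (i) is proved in Sections 3 and 4, and part (ii) in Section 5. Part (ii) concerns two-level ions. Decay into separately detectable levels is an additional resource [13, 14] that it does not cover.

**3. Block encoding and readout operations.** We use spin squeezing of encoded qubits, as in [9, 13]. Divide the register into $M$ blocks of $L$ ions. In each block choose normalized eigenstates $|A\rangle$ and $|B\rangle$ of $n$, with $|A\rangle$ having $m\ge1$ more excitations. They define a logical qubit with projector $P$ and Pauli operators

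$$\sigma_x=|B\rangle\langle A|+|A\rangle\langle B|,\qquad \sigma_y=i|B\rangle\langle A|-i|A\rangle\langle B|,\qquad \sigma_z=|A\rangle\langle A|-|B\rangle\langle B|.$$

Prepare the $M$ logical qubits in a one-axis-twisted state with twisting angle $\chi$. Its contrast $C$ and its smallest normalized transverse variance $v$ are [15]

$$C=\cos^{M-1}\chi,\qquad v=1-\frac{M-1}{4}\Big(\sqrt{a_1^2+a_2^2}-a_1\Big),$$

where $a_1=1-\cos^{M-2}2\chi$ and $a_2=4\sin\chi\cos^{M-2}\chi$. For $\chi=M^{-3/4}$ and $M\to\infty$ we have $a_1\sim2M\chi^2$ and $a_2\sim4\chi\ll a_1$. The bracket is then asymptotic to $4/M$, so $v\to0$ and $C\to1$.

Rotate this state so that

$$\langle\sigma_x^{(j)}\rangle=C\sin\theta,\qquad \langle\sigma_z^{(j)}\rangle=C\cos\theta,\qquad \Big\langle\Big(\sum_j\sigma_y^{(j)}\Big)^2\Big\rangle=Mv.$$

After the dark time, measure an observable $Y$ on every block and add the results.

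**Lemma.** *Suppose that $P\Lambda_\eta^\dagger(Y)P=f\sigma_y$, and put $V=P\Lambda_\eta^\dagger(Y^2)P$. Then this measurement gives*

$$F\ge\frac{Mm^2f^2C^2\sin^2\theta}{\langle V\rangle-f^2+f^2v}.\tag{2}$$

*Proof.* The phase rotates each logical qubit by $m\phi$ about its $z$ axis. The mean signal is therefore $MfC\sin\theta\sin m\phi$. Different blocks decay independently, so at $\phi=0$ the second moment of the signal is

$$M\langle V\rangle+f^2\sum_{j\ne k}\langle\sigma_y^{(j)}\sigma_y^{(k)}\rangle=M\big(\langle V\rangle-f^2+f^2v\big).$$

The Fisher information is at least the squared slope divided by the variance. ∎

The simplest example uses GHZ blocks, with $|A\rangle=|1\rangle^{\otimes m}$, $|B\rangle=|0\rangle^{\otimes m}$ and $Y=\sigma_y$. For $m=2$ this is the code of [13]. Here

$$f^2=\eta^m,\qquad V=|B\rangle\langle B|+[\eta^m+(1-\eta)^m]\,|A\rangle\langle A|.$$

For eight ions take $M=2$, $m=4$, $\eta=2^{-1/2}$, $\sin\chi=1/4$ and $\cos\theta=1/3$. Then (2) gives $F\ge14.93$. At zero dead time the gain over independent ions is $e\Gamma TF/N$, which here is 2.45 dB, compared with the 2.25 dB of [5]. Reaching (1) requires a different block.

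**4. Code states and sensitivity estimate.** In a GHZ block, one emitted photon tells the environment which logical state was present. We need a block whose emission pattern reveals almost nothing beyond the number of photons, while the decayed ions can still be identified at readout. Combining these two requirements is the idea behind private and quantum channel codes [16]. We meet them with a Reed–Solomon code [17].

Fix $\eta>1/2$ and put $\lambda=(1-\eta)/\eta$. For an integer $\ell\ge4$ let

$$q=2^\ell,\qquad m=\ell^2\le q,\qquad L=mq.$$

Arrange the ions of a block in $m$ rows and label them $(a,b)$. The row label $a$ runs over an $m$-element subset of the field $\mathbb F_q$, and $b$ runs over $\mathbb F_q$. A polynomial $w$ of degree less than $\ell$ selects one ion in each row, namely its graph $Z_w=\{(a,w(a))\}$. There are $q^\ell=2^m$ such graphs, and two different graphs share fewer than $\ell$ ions.

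For a set $Z$ of ions, let $|Z\rangle$ be the state in which the ions of $Z$ are in $|0\rangle$ and all others are in $|1\rangle$. The logical states are

$$|A\rangle=|\varnothing\rangle=|1\rangle^{\otimes L},\qquad |B\rangle=2^{-m/2}\sum_w|Z_w\rangle.\tag{3}$$

Their excitation numbers differ by $m$.

*Readout.* For a set $D$ of ions, call $w$ admissible if $Z_w\cap D=\varnothing$ and $D\cup Z_w$ contains no graph other than $Z_w$. Let $\nu(D)$ be the number of admissible polynomials. Define

$$|B_D\rangle=\nu(D)^{-1/2}\sum_{w\ \mathrm{admissible}}|D\cup Z_w\rangle,\qquad Y=i\sum_{D:\,\nu(D)>0}\big(|B_D\rangle\langle D|-|D\rangle\langle B_D|\big).$$

A set $D$ with $\nu(D)>0$ contains no graph. Each set $D\cup Z_w$ in the sum contains exactly one graph, and so determines both $w$ and $D$. All the vectors $|D\rangle$ and $|B_D\rangle$ appearing in $Y$ are therefore orthonormal, and $Y^2\le1$.

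The operator $Y$ changes $n$ by $\pm m$, whereas $\Lambda_\eta(|A\rangle\langle A|)$ and $\Lambda_\eta(|B\rangle\langle B|)$ commute with $n$. Hence the diagonal elements of $P\Lambda_\eta^\dagger(Y)P$ vanish.

To find the off-diagonal element, let $K_D$ be the Kraus operator for decay of exactly the ions in $D$, and put $\pi(D)=(1-\eta)^{|D|}\eta^{L-|D|}$. Then

$$K_D|A\rangle=\sqrt{\pi(D)}\,|D\rangle,\qquad K_D|B\rangle=\sqrt{\frac{\pi(D)}{(2\eta)^m}}\sum_{w:\,Z_w\cap D=\varnothing}|D\cup Z_w\rangle.$$

If $\nu(D)>0$, then $Y|D\rangle=i|B_D\rangle$. Otherwise $Y|D\rangle$ either vanishes or has $|D|-m$ ground-state ions, and is orthogonal to $K_D|B\rangle$. Summing $\langle B|K_D^\dagger YK_D|A\rangle$ over $D$ shows that the lemma applies, with

$$f=\mathbb E\sqrt R,\qquad R(D)=\frac{\nu(D)}{(2\eta)^m}.\tag{4}$$

Here $\mathbb E$ is the average over $D$ with the distribution $\pi$.

*Estimate of $f$.* We compare $R$ with two simpler quantities. Let $R_0$ be $\eta^{-m}$ times the fraction of polynomials whose graphs miss $D$. Let $R_1$ be the same quantity with all $q^m$ functions $a\mapsto b$ in place of the polynomials. Thus

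$$R_1=\prod_a\frac{u_a}{q\eta},$$

where $u_a$ is the number of ions of row $a$ outside $D$.

A given graph $Z_w$ misses $D$ with probability $\eta^m$. It then fails to be admissible only if $Z_{w'}\setminus Z_w\subset D$ for some $w'\ne w$. Each such set has more than $m-\ell$ elements. Since $R\le R_0$, the union bound gives

$$\mathbb E|R_0-R|\le2^m(1-\eta)^{m-\ell}.\tag{5}$$

Next, the graphs of two functions that agree in exactly $j$ rows both miss $D$ with probability $\eta^{2m}(1+\lambda)^j$. Expand $(1+\lambda)^j$ as a sum over subsets of these rows. Two independent random polynomials agree in $k$ specified rows with probability $q^{-\min(k,\ell)}$. If either or both are replaced by uniformly random functions, the probability is $q^{-k}$. Therefore

$$\mathbb E(R_0-R_1)^2=\sum_{k=0}^m\binom mk\lambda^k\big(q^{-\min(k,\ell)}-q^{-k}\big)\le q^{-\ell}(1+\lambda)^m=(2\eta)^{-m}.\tag{6}$$

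We have $2(1-\eta)<1<2\eta$ and $m=\ell^2$, so both (5) and (6) are exponentially small in $\ell^2$. Using $|\sqrt R-\sqrt{R_1}|\le|R-R_1|^{1/2}$ and Jensen's inequality, we obtain

$$\big|f-\mathbb E\sqrt{R_1}\big|\le\Big[2^m(1-\eta)^{m-\ell}+(2\eta)^{-m/2}\Big]^{1/2}=o(m/q).\tag{7}$$

The variables $y_a=u_a/(q\eta)-1$ are independent. Since $u_a$ is binomial, they have mean zero, variance $\lambda/q$ and $\mathbb E|y_a|^3=O(q^{-3/2})$. For $y\ge-1$ one has $\sqrt{1+y}\ge1+y/2-y^2/8-|y|^3$. It follows that

$$\mathbb E\sqrt{R_1}\ge\Big[1-\frac{\lambda}{8q}-O(q^{-3/2})\Big]^m.$$

Bernoulli's inequality and (7) now give

$$f\ge1-\frac{m\lambda}{8q}\,[1+o(1)],\qquad \ell\to\infty.\tag{8}$$

*Proof of part (i).* Fix $\ell$, take $M=\lfloor N/L\rfloor$ and $\theta=\pi/2$, and leave the remaining ions unused. Use $\langle V\rangle\le1$ in (2) and let $N\to\infty$, so that $C\to1$ and $v\to0$. By (8), and because $m/q\to0$,

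$$\liminf_{N\to\infty}\frac{F_N}{N}\ge\frac mq\,\frac{f^2}{1-f^2}\ge\frac4\lambda\,[1-o(1)].$$

Letting $\ell\to\infty$ and comparing with (1) completes the proof. ∎

Neither the states (3) nor the observable $Y$ depend on $\eta$.

**5. Interrogation longer than the half-life.** For $\eta<1/2$ the environment receives more of each excitation than the ion keeps. We show that this forces a loss of Fisher information proportional to $N$.

By convexity of $F$, it suffices to consider a pure input $\psi$. Put $\langle n\rangle_\psi=pN$ and $\rho(t)=\Lambda_t(|\psi\rangle\langle\psi|)$. Let $S(t)$ be the von Neumann entropy of $\rho(t)$, with natural logarithms. The logarithm of a state is set to zero outside its support.

With $\sigma_D^-$ the product of the lowering operators of the ions in $D$,

$$\rho(t)=t^{n/2}\Big[\sum_D(1-t)^{|D|}\sigma_D^-|\psi\rangle\langle\psi|\sigma_D^+\Big]t^{n/2}.$$

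The rank of $\rho(t)$ is thus constant on $0<t<1$. Hence $S$ is differentiable there, and $S'=-\mathrm{Tr}(\rho'\ln\rho)$.

*Step 1: a correction to (1).* We use the purification method of [18]. Purify the output by giving each ion an environment qubit:

$$|0\rangle\mapsto|00\rangle,\qquad |1\rangle\mapsto\sqrt\eta\,|10\rangle+\sqrt{1-\eta}\,|01\rangle.$$

Call the resulting state $\Psi$ and the two registers $X$ and $E$. The state of $E$ is $\rho(1-\eta)$. In particular, $S(t)=S(1-t)$.

Define

$$G=n_X-\frac{\eta}{1-\eta}\,n_E.$$

Then $\partial_\eta\Psi=G\Psi/(2\eta)$. Given $n_X+n_E$, the number $n_X$ is binomial, so $\langle G^2\rangle=pN\eta/(1-\eta)$.

For any Hermitian $h$ on $E$, the vector $e^{-i\phi(G-h)}\Psi$ purifies the output at phase $\phi$. Therefore

$$F\le4\|(G-h)\Psi\|^2.\tag{9}$$

Also, $\mathrm{Re}\langle Gh\rangle=\eta\,\partial_\eta\langle h\rangle=-\eta\,\mathrm{Tr}[h\rho'(1-\eta)]$. Minimizing (9) over the scale of $h$, and then over $h$, gives

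$$F\le\frac{4pN\eta}{1-\eta}-\frac{4\eta^2}{(1-\eta)^2}\,J(1-\eta),\qquad J(t)=\sup_h\frac{\big(t\,\mathrm{Tr}[h\rho'(t)]\big)^2}{\mathrm{Tr}[h^2\rho(t)]}.\tag{10}$$

The supremum is over Hermitian $h$ with nonzero denominator.

The function $J$ is nondecreasing. Indeed, for $0<c\le1$, replace a trial operator $h$ at the point $ct$ by $\Lambda_c^\dagger(h)$ at the point $t$. The numerator is unchanged. The denominator does not increase, because $\Lambda_c^\dagger(h)^2\le\Lambda_c^\dagger(h^2)$.

*Step 2: a trial observable.* Fix $0<u<1/2$. Distribute $\psi$ over three registers $X,X',X''$ by

$$|0\rangle\mapsto|000\rangle,\qquad |1\rangle\mapsto\sqrt u\,|100\rangle+\sqrt u\,|010\rangle+\sqrt{1-2u}\,|001\rangle.$$

Call the result $\Phi$. For a subsystem $U$ with reduced state $\rho_U$, write $H_U=-\ln\rho_U$. We choose

$$h=H_{X'X''}-H_{X'}.$$

Let $W$ be the isometry that divides each excitation between $X'$ and $X''$ with probabilities $c=u/(1-u)$ and $1-c$. Then $\rho_{X'X''}=W\rho(1-u)W^\dagger$, and the $X'$ marginal of $W\rho(t)W^\dagger$ is $\rho(ct)$. Holding $h$ and $W$ fixed, we find at $t=1-u$

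$$t\,\mathrm{Tr}[W^\dagger hW\rho'(t)]=(1-u)S'(1-u)-uS'(u)=-S'(u).$$

Since $(W^\dagger hW)^2\le W^\dagger h^2W$, it follows that

$$S'(u)^2\le J(1-u)\,\|h\Phi\|^2.\tag{11}$$

*Step 3: fluctuations of $h$.* The Schmidt decomposition gives $H_{X'X''}\Phi=H_X\Phi$. Let $s_j$ exchange the $j$th qubits of $X$ and $X'$. Every $s_j$ leaves $\Phi$ invariant, so

$$h\Phi=(H_X-H_{X'})\Phi=\Big(1-\prod_js_j\Big)H_X\Phi.$$

The operators $s_j$ commute and have eigenvalues $\pm1$. Hence $(1-\prod_js_j)^2\le\sum_j(1-s_j)^2$, which is a form of Enflo's inequality [19]. Moreover, $(1-s_j)H_{X\setminus j}\Phi=0$, where $X\setminus j$ is $X$ without its $j$th qubit. Thus

$$\|h\Phi\|^2\le4\sum_{j=1}^N\|(H_X-H_{X\setminus j})\Phi\|^2.\tag{12}$$

Each term is the second moment of the conditional information of one qubit. Such moments have bounds independent of the size of the conditioning system (cf. [20]), and here a short argument suffices.

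Put $\varrho=\mathbb 1_j\otimes\rho_{X\setminus j}$. Averaging $\rho_X$ over the four Pauli operators on qubit $j$ gives $\varrho/2$, so $\rho_X\le2\varrho$. Let $\alpha_i,|\alpha_i\rangle$ and $\beta_k,|\beta_k\rangle$ be the nonzero eigenvalues and corresponding eigenvectors of $\rho_X$ and $\varrho$. Let the random variable $z$ equal $\alpha_i/\beta_k$ with probability $\alpha_i|\langle\alpha_i|\beta_k\rangle|^2$. The $j$th term of the sum in (12) is then $\mathbb E\ln^2z$, and

$$\mathbb Ez=\mathrm{Tr}(\rho_X^2\varrho^{-1})\le2,\qquad \mathbb Ez^{-1}\le\mathrm{Tr}\,\varrho=2.$$

As $\ln^2z\le z+z^{-1}-2$, each term is at most 2. Equations (11) and (12) yield

$$J(1-u)\ge\frac{S'(u)^2}{8N}.\tag{13}$$

*Step 4: growth of the entropy.* Let $\kappa=\mathrm{diag}(1-p,p)^{\otimes N}$, and let $H_2$ be the binary entropy. The relative entropy of $\psi$ with respect to $\kappa$ is $NH_2(p)$. After $\Lambda_t$ is applied to both states, it equals $NH_2(tp)-S(t)$. Relative entropy is nonnegative and cannot increase under a channel, so

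$$0\le NH_2(tp)-S(t)\le NH_2(p).$$

Consequently

$$S(1/2)-S(\eta)\ge Ng,\qquad g=H_2(p/2)-H_2(\eta p)-H_2(p).$$

By the mean value theorem, $S'(u)\ge2Ng/(1-2\eta)$ for some $u\in(\eta,1/2)$.

*Proof of part (ii).* For this $u$, monotonicity gives $J(1-\eta)\ge J(1-u)$. Combining (10) and (13), and writing $g_+=\max(g,0)$, we obtain

$$\frac FN\le\frac{4p\eta}{1-\eta}-\frac{2\eta^2g_+^2}{(1-\eta)^2(1-2\eta)^2}.$$

We may therefore take

$$\delta(\eta)=\min_{0\le p\le1}\left[\frac{4(1-p)\eta}{1-\eta}+\frac{2\eta^2g_+^2}{(1-\eta)^2(1-2\eta)^2}\right].\tag{14}$$

The first term is positive for $p<1$. At $p=1$ the second is positive, because $g=\ln2-H_2(\eta)>0$. The bracket is jointly continuous in $p$ and $\eta$, so $\delta$ is positive and continuous. ∎

**6. Frequency instability with dead time.** Let each cycle last $T+t_d$, and put $x=\Gamma T$ and $d=\Gamma t_d>0$. After a long averaging time $\tau$, the attainable frequency variance is

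$$\Delta\omega^2=\frac{\Gamma}{N\tau Q},\qquad Q=\frac{x^2}{x+d}\,\frac FN.$$

By (1), every Ramsey protocol, with or without ancillas, satisfies

$$Q\le Q_*(d)=\max_{x>0}\frac{4x^2}{(e^x-1)(x+d)}.\tag{15}$$

**Corollary.** *The optimal ancilla-free value of $Q$ tends to $Q_*(d)$ as $N\to\infty$ if and only if*

$$d\le d_c=\frac{(2\ln2-1)\ln2}{2(1-\ln2)}=0.436\ldots$$

*Proof.* The logarithmic derivative of the function in (15), multiplied by $x$, is

$$2-\frac{x}{1-e^{-x}}-\frac{x}{x+d}.$$

It decreases strictly from $1$ to $-\infty$, so there is a unique maximizer $x_*$. Evaluating it at $x=\ln2$ shows that $x_*\le\ln2$ exactly when $d\le d_c$.

In that case, apply part (i) at any $x<x_*$ and then let $x\to x_*$. If $d>d_c$, part (ii) gives a gap, uniform in $N$, on a closed neighbourhood of $x_*$. Outside this neighbourhood, (1) keeps $Q$ uniformly below $Q_*(d)$. ∎

For comparison, consider any state of GHZ blocks of size $m\ge2$, with any entanglement between the blocks and any measurement. Let $k$ be the environment observable that counts the blocks which emitted at least one photon. Choose $h$ in (9) so that

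$$G-h=n_X+n_E-\frac{mk}{1-\eta^m}.$$

Given $r\le N/m$ initially excited blocks, $n_X+n_E=mr$ and $k$ is binomial with parameters $r$ and $1-\eta^m$. Hence

$$\frac FN\le\frac{4m\eta^m}{1-\eta^m},\qquad Q\le Q_*(md)\le Q_*(2d)<Q_*(d).\tag{16}$$

Using GHZ blocks thus costs at least as much as multiplying the dead time by $m$. This bound covers the states of [5, 6] and the pair code of [13].

Table 1 evaluates these expressions for $t_d=7$ ms. This is the sum of the Doppler cooling and detection times reported in [6], and so a lower estimate of the dead time there. The optimal dark time for (15) is then 23 ms, below the half-life of 37 ms.

*Table 1. Large-$N$ performance for $1/\Gamma=53$ ms and $t_d=7$ ms ($d=0.132$). The dark time is optimized separately in each row.*

| Input states | $F/N$ | $Q$ |
|---|---|---|
| Independent ions | $\eta$ | 0.33 |
| Optimal symmetric states [10] | $\eta/(1-\eta)$ | 0.61 |
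| Any state of GHZ blocks, bound (16) | $\le8\eta^2/(1-\eta^2)$ | $\le2.03$ |
| Squeezed code states (3) | $4\eta/(1-\eta)$ | 2.45 |

**7. Conclusion.** For every dark time shorter than the half-life, Ramsey interrogation of the clock ions alone asymptotically attains the bound (1). The value $N\eta/(1-\eta)$ is therefore not a limit for general ancilla-free states. For every longer dark time, noiseless ancillas give a strict asymptotic advantage. In that range this proves the separation argued for in [8], without restricting the input to symmetric states. The threshold $\eta=1/2$ is also the point at which the decay channel loses its quantum capacity [21].

With the lifetime and timings of [6], the limiting frequency variance is 7.5 times (8.7 dB) below that of independent ions and four times below the symmetric-state limit. It is also at least 1.2 times below that of any Ramsey protocol based on GHZ blocks.

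These results are theoretical and assume ideal operations and negligible laser noise. The smallest block in the family (3) contains 256 ions, so the construction establishes the attainable limit and is not a proposal for present registers. The exact limit of $F_N/N$ for $\eta\le1/2$, including whether (1) is attained at $\eta=1/2$, remains open.
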